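\documentclass[a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\sHom}{\mathscr{H}\kern-2pt om}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\EE}{\mathscr{E}}
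\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Z}{\mathbb{Z}}

\title{Hermitian $K$-theory of quadric fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the Hermitian $K$-theory of a flat quadric fibration over any quasi-compact quasi-separated scheme through the base and the even Clifford algebra. Neither $2$ nor the discriminant has to be invertible, and symmetric, quadratic and genuine forms are all allowed. The connecting maps are identified with restriction and extension of scalars. As applications, we decide when the pushforward of a smooth quadric over a field of characteristic not $2$ splits, and we compute the remaining Witt groups of the anisotropic real quadrics.
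\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a quasi-compact quasi-separated scheme, and let $q\colon P\to N$ be a quadratic form on a vector bundle of rank $n\geq 3$ with values in a line bundle. We ask only that $q$ be non-zero at every point of $S$, so that its zero locus $p\colon Q\to S$ in the bundle of lines $\mathbb{P}(P)$ is flat of relative dimension $d=n-2$. For smooth quadrics over a ring, Swan \cite{Swan} computed $K(Q)$ from the base and the even Clifford algebra. Kuznetsov \cite{Kuz} described the derived category in the presence of singular fibres. The Hermitian counterpart is due to Xie, for Witt groups in \cite{Xie19} and for Grothendieck-Witt spectra in \cite[Theorem 1.1]{Xie26}. It requires that $S$ be affine, $N$ trivial, $q$ non-degenerate and $2$ invertible, and it leaves one of its two connecting maps undetermined.

We remove these four hypotheses and compute the missing map. Without $\frac12$ there are several Hermitian $K$-theories, attached to Poincar\'e structures $\Theta^m$ with $m\in\Z\cup\{\pm\infty\}$. The values $m=-\infty$ and $m=\infty$ give homotopy symmetric and homotopy quadratic forms. Finite values give the genuine theories, which over a ring include the classical Grothendieck-Witt groups of symmetric and of quadratic forms \cite{HS}. We fix $m$ and omit it from the notation $\GW^{[i]}$.

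Let $C=\bigoplus_{j\in\Z}C_j$ be the Clifford algebra of $q$, with canonical involution $\sigma$, and let $C^+$ be the subalgebra generated by $P$. Put $\Delta=\det P\otimes N^{-1}$, and write $\int$ for the projection $C_d\to C_d/C_d^+\cong\Delta$. Let $\LL=\OO(\ell)\otimes p^*M$, where $M$ is a line bundle on $S$. Twists matter only modulo squares, so we take $\ell\in\{0,1\}$. The module $J=\sHom(C_\ell,M)$, with the involution dual to $\sigma$, is a duality coefficient for $C_0$. Finally, set
\[ t=\lfloor d/2\rfloor,\qquad \mu=\lfloor (d+\ell-1)/2\rfloor, \]
and let $\eta\colon \GW^{[i+1]}\to\Sigma\GW^{[i]}$ be the boundary map of the Bott sequence.

\begin{theo}\label{theo:main}
There are Poincar\'e categories $\fA_\LL$ and $\fC_\LL=(\Perf(C_0),\Theta_\Cl)$, the latter with duality coefficient $J$, such that the following hold for all $i\in\Z$.
\begin{enumerate}
\item[(i)] If $\ell\not\equiv d \pmod 2$, then $\GW^{[i]}(Q,\LL)\simeq K(S)^{\mu}\oplus\GW^{[i]}(\fA_\LL)$.
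\item[(ii)] If $\ell\equiv d\pmod 2$, then $\GW^{[i]}(Q,\LL)\simeq K(S)^{\mu}\oplus\overline{\GW}{}^{[i]}$, and there is a distinguished triangle
\[ \GW^{[i]}(\fA_\LL)\to\overline{\GW}{}^{[i]}\xrightarrow{\ p_*\ }\GW^{[i-d]}(S,M\otimes\Delta^{-1})\xrightarrow{\ \eta\circ\ind\ }\Sigma\GW^{[i]}(\fA_\LL). \]
\end{enumerate}
The category $\fA_\LL$ and the Poincar\'e functor $\ind$ are as follows. We equip $C_t$ with the form $(x,y)\mapsto\big(c\mapsto\int\sigma(x)cy\big)$, where $c\in C_\ell$.
\begin{enumerate}
\item[(a)] If $\ell=1$, then $\fA_\LL=\fC_\LL$ and $\ind(G)=C_t\otimes G[t+1]$.
\item[(b)] If $\ell=0$, restriction of scalars and evaluation at $1\in C_0$ underlie a Poincar\'e functor $\res\colon\fC_\LL\to(\Perf(S),\Theta^m_M)$. The category $\fA_\LL$ consists of the pairs $(E,V\to\res E)$, with Poincar\'e structure $\Sigma\fib(\Theta_\Cl(E)\to\Theta^m_M(V))$, and there is a distinguished triangle
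\[ \GW^{[i]}(S,M)\to\GW^{[i]}(\fA_\LL)\to\GW^{[i+1]}(\fC_\LL)\xrightarrow{\ \eta\circ\res\ }\Sigma\GW^{[i]}(S,M). \]
Moreover, $\ind(G)=(C_t\otimes G,\ C_t^+\otimes G)[t+1]$.
\end{enumerate}
The same holds for any additive invariant $\cF$ in place of $\GW$, with $\cF(\Hyp\,\Perf(S))$ in place of $K(S)$.
\end{theo}

One might expect $\Theta_\Cl$ to be the structure $\Theta^m_J$. This is true for $m=\pm\infty$. For finite $m$ it must be corrected by about $n/4$, and for sufficiently degenerate forms no such correction exists. Let $b_q$ be the polar form of $q$.

\begin{theo}\label{theo:structure}
\begin{enumerate}
\item[(1)] If $m=\pm\infty$, then $\Theta_\Cl\simeq\Theta^m_J$.
\item[(2)] Suppose that the radical of $b_q$ has dimension at most $1$ at every point of characteristic $2$, as happens when $p$ is smooth or $2$ is invertible. Then
\[ \Theta_\Cl\simeq\Theta_J^{m-s},\qquad s=\lfloor (n+2-2\ell)/4\rfloor. \]
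\item[(3)] Let $S$ be the spectrum of a field of characteristic $2$, let $b_q$ have rank $2r$, and let $m$ be finite. Then $\Theta_\Cl$ agrees with some $\Theta^{m'}_J$, compatibly with bilinear parts, if and only if $[r,n-r]$ contains at most one integer congruent to $\ell$ modulo $2$.
\end{enumerate}
\end{theo}

Under the hypotheses of \cite{Xie26}, the trace form identifies $J$ with $C_\ell$ (for $M=\OO_S$) and $\res$ with the trace map, so we recover the theorem proved there. The description of $\ind$ appears to be new even in that setting. It has the following consequence for Witt groups.

\begin{corollary}\label{cor:field}
Let $q$ be a non-degenerate form over a field $k$ of characteristic not $2$, and let $\omega$ be the canonical bundle of $Q$. Let $W'(C_0,\sigma)$ be the Witt group $W(C_0,\sigma)$ if $4\nmid n$, and the kernel of the transfer $W(C_0,\sigma)\to W(k)$ along $\int$ if $4\mid n$.
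\begin{enumerate}
\item[(1)] Extension of scalars fits into an exact sequence
\[ W^d(Q,\omega)\xrightarrow{\ p_*\ }W(k)\to W'(C_0,\sigma)\to W^{d+1}(Q,\omega)\to0. \]
\item[(2)] The triangle in Theorem \ref{theo:main} (ii) splits for all $i$ if and only if the involution $\sigma$ of $C_0$ is hyperbolic.
\item[(3)] If $k=\mathbb{R}$ and $q$ is definite, then $W^{d+1}(Q,\omega)\cong\Z/2^{\kappa(n)}$. Here $\kappa(n)=0,0,1,2,3,3,4,4$ for $n=3,\dots,10$, and $\kappa(n+8)=\kappa(n)+4$.
\end{enumerate}
\end{corollary}

The exponent $\kappa(n)$ is left undetermined in the tables of \cite[Section 4]{XieS}. By (2), splitting does not require a rational point. It occurs whenever $n\equiv2\pmod 4$ and the signed discriminant is trivial, since $\sigma$ then exchanges the two factors of $C_0$. Anisotropic Albert forms are examples.

Two things are less explicit for finite $m$ when $2$ is not invertible. Outside the range of Theorem \ref{theo:structure} (2), we describe the linear part of $\Theta_\Cl$ only by a spectral sequence (Lemma \ref{lem:frob} and Proposition \ref{prop:frob}). Also, the formulas for $\ind$ and $\res$ specify the underlying duality-preserving functors, while the maps on linear parts are constructed on $Q$. For $m=\pm\infty$, or when $2$ is invertible, the formulas determine everything.

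The Clifford sequences and the Tate resolution come from \cite{Swan}. The choice of a semi-orthogonal decomposition adapted to the duality, the spliced resolution of Lemma \ref{lem:F} and the forms on Swan's bundle follow \cite{Xie19,Xie26}. Our use of Poincar\'e categories is modelled on the projective bundle formulas of \cite{CHN,HL}. The explicit symmetric complex of \cite{Xie26} is built by dividing by $2$. We avoid it by restricting the Poincar\'e structure of $Q$ to each component and identifying the result afterwards.

\medskip
\noindent\textbf{Convention}. Categories are $\infty$-categories, and $\hom$ is the mapping spectrum. We often omit $p^*$, so $C_j(k)$ means $p^*C_j\otimes\OO(k)$. In a semi-orthogonal decomposition $\langle\mathcal X,\mathcal Y\rangle$ we have $\hom(\mathcal Y,\mathcal X)=0$.

\section{Setup}

\subsection{Poincar\'e categories}
We use the framework of \cite{CDH1,CDH2}. A Poincar\'e structure $\Theta$ has a bilinear part $B(x,y)=\hom(x,Dy)$ and a linear part $\Lin$, and
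\[ \Theta(x)=B(x,x)^{h\Z/2}\times_{B(x,x)^{t\Z/2}}\Lin(x). \]
We write $\cC^{[i]}=(\cC,\Sigma^i\Theta)$. If $x\to y\to z$ is a fibre sequence with $B(x,z)=0$, then
\begin{equation}\label{eq:fibre}
\Theta(z)\to\Theta(y)\to\Theta(x)
\end{equation}
is a fibre sequence \cite[Section 1.1]{CDH1}.

A Poincar\'e functor $(\cD,\Theta)\to(\cE,\Theta')$ is a \emph{split projection} if it has a fully faithful left adjoint $g$ for which the induced map $\Theta g\to\Theta'$ is an equivalence \cite[Section 1.2]{CDH2}. An \emph{additive invariant} is a reduced functor $\cF$ from Poincar\'e categories to spectra which preserves pullbacks of split projections. We need the following facts from \cite{CDH2}.
\begin{enumerate}
\item[(A1)] The functors $\GW$ and $\mathrm L$, and their shifts, are additive, and $\GW(\Hyp\,\cC)\simeq K(\cC)$.
\item[(A2)] Let $\Met(\cC)$ be the category of arrows $w\to z$, with Poincar\'e structure $\fib(\Theta(z)\to\Theta(w))$. The target functor $\Met(\cC^{[1]})\to\cC^{[1]}$ is a split projection with kernel $\cC$. We let $\eta\colon\cF(\cC^{[1]})\to\Sigma\cF(\cC)$ be its boundary map. It is an equivalence for $\cF=\mathrm L$.
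\item[(A3)] If $\cH=\langle D\cI,\cI\rangle$ and $\Theta$ vanishes on $\cI$, then $\cF(\Hyp\,\cI)\to\cF(\cH)$ is an equivalence \cite[Theorem 3.2.10]{CDH2}.
\item[(A4)] The functor $\cF\circ\Hyp$ takes semi-orthogonal decompositions into admissible subcategories to direct sums.
\end{enumerate}
When $2$ is invertible, $\GW$ agrees with the theory of \cite{Sch}, and $\mathrm L_{-i}=W^i$.

\subsection{Perfect complexes}
Let $R$ be a finite locally free algebra over a quasi-compact quasi-separated scheme $X$. Let $\Perf(R)$ be the category of complexes of left $R$-modules which are locally perfect over $R$. A duality coefficient $J$ is an invertible $R\otimes R$-module with an involution exchanging the two actions. It defines $B_J(E,E')=\hom_{R\otimes R}(E\otimes E',J)$.

\begin{definition}
For $X$ affine, $\Theta^m_J$ is the Poincar\'e structure with bilinear part $B_J$ whose linear part on finitely generated projective modules is
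\[ \Lin^m(E)=\tau_{\geq m}\big(B_J(E,E)^{t\Z/2}\big), \]
cf.\ \cite[Section 4.2]{CDH1}. The homotopy groups of $\Lin^m(E)$ are quasi-coherent, so $\Theta^m_J$ satisfies Zariski descent. For general $X$ it is defined as the limit over the affine open subsets, cf.\ \cite{CHN}.
\end{definition}

\begin{remark}\label{rem:local}
Over an affine scheme, $\Perf(R)$ is the stable envelope of the category of finitely generated projective modules. Exact and bi-exact functors, and maps between them, are therefore determined on projectives. We apply this to functors which are given compatibly on all open subsets and satisfy descent. All hypotheses below refer to projective modules over affine open subsets.
\begin{enumerate}
\item[(1)] Let $B,B'$ be symmetric bi-exact functors. Suppose that $B$ is concentrated in degree $k$ and that $B'$ has no homotopy above degree $k$. Then a map $B\to B'$ is the same as a family of homomorphisms $\pi_kB(E,E')\to\pi_kB'(E,E')$ which is natural in $E$, $E'$ and the open subset, and commutes with the symmetry.
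\item[(2)] Suppose that $\Theta$ has bilinear part $B_J$ and that $\Lin(E)\to B_J(E,E)^{t\Z/2}$ is an $m$-connective cover. Then there is a unique equivalence $\Theta\simeq\Theta^m_J$ inducing the identity of $B_J$.
\end{enumerate}
Every functor used below commutes with restriction to quasi-compact open subsets of $S$, so this remark applies.
\end{remark}

\section{Clifford algebras and their resolutions}

\subsection{The Clifford algebra}
Following \cite{BK}, let $C$ be the quotient of $T(P)\otimes\bigoplus_{k\in\Z}N^k$ by the relations $x\otimes x=q(x)$, where $P$ has degree $1$ and $N$ is central of degree $2$. The anti-involution $\sigma$ is the identity on $P$ and $N$. Given a local basis $e_1,\dots,e_n$ of $P$ and a local generator $h$ of $N$, the ordered monomials $e_Ih^k$ with $I\subseteq\{1,\dots,n\}$ and $k\in\Z$ form a basis of $C$.

The values of $q$ generate $N$, so $N\subseteq P\cdot P$. Hence $C$ is strongly graded, that is, $C_i\otimes_{C_0}C_j\cong C_{i+j}$. Moreover, $C^+$ is spanned by the monomials with $k\geq0$, and $C_i^+C_j^+=C_{i+j}^+$ for $i,j\geq0$. Put $C^-=C/C^+$. Then $C_0^+=\OO_S$, $C_d^-=\Delta$, and $C_j^-=0$ for $j>d$.

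\begin{lemma}\label{lem:int}
The pairing $C_j\otimes C_{d-j}\to\Delta$, $(x,y)\mapsto\int\sigma(x)y$, is perfect. For $z\in C_d$ and $a\in C_0$ we have $\int\sigma(z)=(-1)^{t+1}\int z$ and $\int az=\int za$.
\end{lemma}
\begin{proof}
The map $\int$ takes the coefficient of $e_1\cdots e_nh^{-1}$. If $|I|+|I'|\leq n$, this coefficient in $\sigma(e_I)e_{I'}$ (times the appropriate power of $h$) is $\pm1$ when $I'$ is the complement of $I$, and is $0$ otherwise. So the pairing is triangular with units on the diagonal. Next, $\sigma$ acts on the top monomial by $(-1)^{n(n-1)/2}=(-1)^{t+1}$ modulo shorter ones. Finally, $\int xy=(-1)^{n-1}\int yx$ for $x\in P$ and $y\in C_{d-1}$, and $C_0$ is generated by $P\cdot P\cdot N^{-1}$.
\end{proof}

\subsection{Swan bundles}
Left multiplication by the tautological section $v$ of $P(1)$ gives maps $\delta\colon C_j(j)\to C_{j+1}(j+1)$ on $\mathbb{P}(P)$ with $\delta^2=q$. On $Q$ we obtain complexes $C_\bullet(\bullet)$, $C^+_\bullet(\bullet)$ and $C^-_\bullet(\bullet)$. All three are locally split exact, as one sees from the monomial basis after choosing $e_1=v$ locally on $Q$.

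\begin{definition}
Let $\UU_j$ be the cokernel of $\delta\colon C_{j-1}(j-1)\to C_j(j)$ on $Q$. It is a vector bundle with a right action of $C_0$. Define
\[ \Phi_j\colon\Perf(C_0)\to\Perf(Q),\qquad E\mapsto\UU_j\otimes_{C_0}E. \]
\end{definition}

We have $\Phi_j(C_k)=\UU_{j+k}(-k)$, and there are fibre sequences
\begin{equation}\label{eq:mut}
\Phi_{j-1}E\to (C_j\otimes_{C_0}E)(j)\to\Phi_jE.
\end{equation}
The map $\delta$ is self-adjoint for the pairing of Lemma \ref{lem:int}. Therefore
\begin{equation}\label{eq:dual}
\UU_j^\vee\cong\UU_{d-j-1}(-d)\otimes\Delta^{-1}=\Phi_{-j-1}(C_d\otimes\Delta^{-1}).
\end{equation}
Write $\bH(X,Y)=Rp_*\sHom(X,Y)$.

\begin{lemma}\label{lem:coh}
\begin{enumerate}
\item[(1)] We have $Rp_*\OO=\OO_S$, $Rp_*\OO(1)=P^*$, $Rp_*\OO(-d)\simeq\Delta[-d]$, and $Rp_*\OO(k)=0$ for $-d<k<0$.
\item[(2)] We have $Rp_*\Phi_0E=E$, and $\bH(\OO(k),\Phi_jE)=0$ for $j<k\leq j+d$.
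\item[(3)] We have $\bH(\Phi_jE,\OO(k))=0$ for $j-d<k\leq j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equation $q$ is a non-zero-divisor on $\mathbb{P}(P)$. So $\OO_Q$ and $\UU_j$ have two-term resolutions on $\mathbb{P}(P)$, given by $N^{-1}(-2)\to\OO$ and $C_{j-1}(j-1)\to C_j(j)$. The cohomology of projective space gives (1), and gives (2) for $E=C_0$. Then \eqref{eq:dual} gives (3) for $E=C_0$. Locally on $S$, the module $C_0$ generates $\Perf(C_0)$.
\end{proof}

\subsection{The spliced Tate resolution}

\begin{lemma}\label{lem:F}
For $0\leq j<d$ there is an exact complex of vector bundles
\[ \mathbf F_j\colon\quad 0\to\OO\to C_1^+(1)\to\cdots\to C_j^+(j)\to\UU_j\to C_{j+1}^-(j+1)\to\cdots\to C^-_d(d)\to0. \]
\end{lemma}
\begin{proof}
Define $\UU_j^\pm$ from $C^\pm$ in the same way as $\UU_j$. As the three complexes above are exact, so is $0\to\UU_j^+\to\UU_j\to\UU_j^-\to0$. Splice this with the left resolution of $\UU^+_j$ and the right resolution of $\UU^-_j$.
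\end{proof}

The first map of $\mathbf F_0$ is the section $1$ of $\UU_0$. Its cokernel is resolved by twists $\OO(k)$, $1\leq k\leq d$, of bundles from $S$. Thus, for a quasi-coherent complex $Y$, restriction to this section gives
\begin{equation}\label{eq:one}
\bH(\UU_0,Y)\simeq Rp_*Y\qquad\text{if }\bH(\OO(k),Y)=0\text{ for }1\leq k\leq d.
\end{equation}
By Lemma \ref{lem:coh}, this applies to every $Y=\Phi_0E$.

\section{Construction of Poincar\'e structures}

From now on $\Theta$, $B$ and $D$ refer to $(\Perf(Q),\Theta^m_\LL)$. By \eqref{eq:dual},
\begin{equation}\label{eq:DU}
D\UU_j\cong\Phi_{\ell-j-1}(C_{d-\ell}\otimes\Delta^{-1}\otimes M).
\end{equation}

\subsection{Linear parts and line bundles}
Let $\bar S\subseteq S$ and $\bar Q\subseteq Q$ be the closed subschemes defined by $2=0$, and let $F$ be the absolute Frobenius of $\bar Q$. For a vector bundle $\EE$ on $Q$, put
\[ \EE^\natural=F^*(\EE^\vee|_{\bar Q})\otimes\LL|_{\bar Q}. \]
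Let $T_j=\widehat H^{-j}(\Z/2;\OO_S)$. This is $\OO_S/2$ for even $j$ and the $2$-torsion of $\OO_S$ for odd $j$.

\begin{lemma}\label{lem:frob}
Let $S$ be affine. There is a strongly convergent spectral sequence
\[ H^a(\bar Q,\EE^\natural\otimes p^*T_j)\Longrightarrow\pi_{j-a}\Lin^m(\EE)\qquad(j\geq m). \]
The same terms with $j<m$ converge to the cofibre of $\Lin^m(\EE)\to B(\EE,\EE)^{t\Z/2}$. If the cohomology of $\EE^\natural$ on every fibre over $\bar S$ is concentrated in degree $s$, then this map is an $(m-s)$-connective cover. If it is zero on every such fibre, then $\Lin^m(\EE)=0$.
\end{lemma}
\begin{proof}
In a local basis $f_i$ of $\EE^\vee$, the $\Z/2$-module $\EE^\vee\otimes\EE^\vee$ is the sum of the lines spanned by the $f_i\otimes f_i$ and an induced module. Modulo norms, a change of basis acts on these lines by the squares of its entries. Since $p$ is flat, the Tate cohomology sheaf of $\sHom(\EE\otimes\EE,\LL)$ in degree $-j$ is therefore $\EE^\natural\otimes p^*T_j$. The spectral sequences are those of a finite affine cover of $Q$.

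Under the hypothesis, the derived pushforward of $\EE^\natural$ is a perfect complex on $\bar S$ with fibres in degree $s$. So it is a vector bundle placed in degree $s$, and by the projection formula only the column $a=s$ can be non-zero. Hence $\Lin^m(\EE)$ is $(m-s)$-connective, and the cofibre has homotopy only below degree $m-s$. The last claim follows in the same way.
\end{proof}

\begin{lemma}\label{lem:line}
The following hold naturally in $G\in\Perf(S)$.
\begin{enumerate}
\item[(1)] If $\ell=0$, then $\Theta(p^*G)\simeq\Theta^m_M(G)$.
\item[(2)] If $\ell<2k<\ell+d$, then $\Theta(G(k))=0$.
\item[(3)] If $2k=\ell+d$, then $\Theta(G\otimes\Delta(k))\simeq\Sigma^{-d}\Theta^m_{M\otimes\Delta^{-1}}(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $B(\OO(k),\OO(k))$ and $\OO(k)^\natural$ are governed by the cohomology of $\OO(\ell-2k)$. In the three cases it is concentrated in degree $0$, zero, and concentrated in degree $d$. Apply Lemmas \ref{lem:coh} (1) and \ref{lem:frob}, and Remark \ref{rem:local}.
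\end{proof}

\subsection{The odd twist}
The two actions of $C_0$ on $J$ are given by $((a\otimes a')\lambda)(c)=\lambda(\sigma(a)ca')$. For $\ell=1$ we define
\[ \Theta_\Cl=\Theta\circ\Phi_0. \]

\begin{proposition}\label{prop:odd}
Let $\ell=1$. The bilinear part of $\Theta_\Cl$ is $B_J$. For projective modules over an affine base, $\beta\in B_J(E,E')$ corresponds to the pairing $(x,y)\mapsto\beta(x,y)(v)$ of $\Phi_0E$ with $\Phi_0E'$.
\end{proposition}
\begin{proof}
The formula defines a pairing $p^*E\otimes p^*E'\to\LL$. It descends to the quotients $\Phi_0E$ and $\Phi_0E'$ because $v^2=0$, and it respects the symmetry because $\sigma(v)=v$. By Remark \ref{rem:local}, it remains to see that it gives an equivalence for $S$ affine and $E=E'=C_0$.

By \eqref{eq:DU} and \eqref{eq:one}, setting the first variable equal to $1$ gives $B(\UU_0,\UU_0)\simeq R\Gamma(D\UU_0)$. Dualizing \eqref{eq:mut} gives an exact sequence
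\[ 0\to D\UU_1\to p^*J\to D\UU_0\to0, \]
and $R\Gamma(D\UU_1)=0$ by Lemma \ref{lem:coh} (3). So $J\simeq R\Gamma(D\UU_0)$ by the map $\lambda\mapsto(y\mapsto\lambda(vy))$. This is our pairing, for $\lambda=\beta(1,1)$, evaluated at $x=1$.
\end{proof}

\subsection{The even twist}
Let $\ell=0$ and $\Psi=\Phi_0[-1]$. By \eqref{eq:mut} there is a fibre sequence
\begin{equation}\label{eq:Psi}
\Psi E\to\Phi_{-1}E\to p^*\res E,
\end{equation}
and $B(\Psi E,p^*G)=0$ by Lemma \ref{lem:coh} (3). Using \eqref{eq:fibre} and Lemma \ref{lem:line} (1), we define
\begin{equation}\label{eq:even}
\Theta_\Cl(E)=\Sigma^{-1}\Theta(\Psi E)\simeq\fib\big(\Theta^m_M(\res E)\to\Theta(\Phi_{-1}E)\big).
\end{equation}

\begin{proposition}\label{prop:even}
Let $\ell=0$. The bilinear part of $\Theta_\Cl$ is $B_J$. On bilinear parts, the map $\Theta_\Cl(E)\to\Theta^m_M(\res E)$ is induced by evaluation at $1\in C_0$.
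\end{proposition}
\begin{proof}
We may take $S$ affine. Call the bilinear part $B'$. Since $B(\UU_0,p^*C_0)=0$, the sequence \eqref{eq:mut} together with \eqref{eq:DU} and \eqref{eq:one} gives
\[ B'(C_0,C_0)\simeq\Sigma B(\UU_0,\UU_0)\simeq B(\UU_0,\UU_{-1})\simeq R\Gamma(D\UU_{-1}). \]
The last term is $J$, because $0\to D\UU_0\to p^*J\to D\UU_{-1}\to0$ is exact and $R\Gamma(D\UU_0)=0$. So $B'$ is discrete on projectives. By \eqref{eq:even}, $B'(E,E')$ is then the group of bilinear maps $\gamma\colon E\times E'\to M$ whose pullback to $Q$ vanishes on $\Phi_{-1}E\times\Phi_{-1}E'$.

For $\beta\in B_J(E,E')$, the map $\gamma(x,y)=\beta(x,y)(1)$ has this property, because $v^2=0$. This defines a natural symmetric map $B_J\to B'$. For $E=E'=C_0$ it sends $\lambda\in J$ to $\lambda(\sigma(x)y)$, so it is injective.

For surjectivity, we may subtract such a form and assume that $\gamma(1,-)=0$. Now $\gamma$ induces a pairing of $\UU_0=p^*C_0/\UU_{-1}$ with $\UU_{-1}$. This pairing vanishes on the section $1$, so it is zero by \eqref{eq:one}. Thus each $\gamma(x,-)\in J$ has zero image in $\Gamma(D\UU_{-1})\cong J$, and $\gamma=0$.
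\end{proof}

For both values of $\ell$, the linear part of $\Theta_\Cl$ is
\begin{equation}\label{eq:linCl}
E\mapsto\Lin^m(\Phi_0E).
\end{equation}
Indeed, for $\ell=0$ the two shifts in \eqref{eq:even} cancel on linear parts.

\subsection{The Frobenius pullback of the Swan bundle}
For smooth quadrics, the next computation is close to those of Langer \cite{Lan} and Achinger \cite{Ach}, who study Frobenius on quadrics by means of the ring $k[x_1,\dots,x_n]/(x_i^2)$ and its analogues. We need it for all forms.

\begin{proposition}\label{prop:frob}
Let $S$ be the spectrum of a field $k$ of characteristic $2$, and let $b_q$ have rank $2r$. Then
\[ \dim_kH^j(Q,\UU_0^\natural)=2^r\binom{n-2r}{\ell+2j-r}. \]
\end{proposition}
\begin{proof}
Trivialize $N$ and $M$. Choose coordinates in which $q\equiv x_1x_2+\dots+x_{2r-1}x_{2r}$ modulo the $x_i^2$. Put $R=k[x_1,\dots,x_n]$, $A=R/(q)$ and $\bar R=R/(x_1^2,\dots,x_n^2)$. Let $C'$ be the $\Z/2$-graded Clifford algebra of the form whose coefficients are the squares of those of $q$. The operator $\partial=\sum x_i^2e_i$ on $R\otimes C'$ satisfies $\partial^2=q^2$.

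By \eqref{eq:dual}, the bundle $\UU_0^\vee$ has the right resolution $C_d\to C_{d+1}(1)\to\cdots$. Apply $F^*$ and twist by $\OO(\ell)$. Non-negative twists of $\OO$ have no higher cohomology, so $R\Gamma(\UU_0^\natural)$ is the complex
\[ \mathbf K^j=A_{\ell+2j}\otimes C'_{d+j}\qquad\text{with differential }\partial. \]
As $\ell\leq1$, this formula is valid for all $j\in\Z$.

Consider $\mathbf W^j=R_{\ell+2j}\otimes C'$ with differential $\partial+q$, whose square is $2q^2+2q\partial=0$. Projecting to parity $d+j$ and reducing modulo $q$ defines a surjective chain map $\mathbf W\to\mathbf K$. An element of the kernel has the form $qy+z$, with $y$ of parity $d+j$ and $z$ of the other parity. If it is a cycle, then $z=\partial y$, so it is the boundary of the element $y$ of the kernel. Hence $\mathbf W\simeq\mathbf K$.

Next let $\bar{\mathbf W}^j=\bar R_{\ell+2j}$, with differential $q$. Taking the coefficient of $e_1\cdots e_n$ defines a chain map $\mathbf W\to\bar{\mathbf W}$. Filter $\mathbf W$ by letting the $a$-th step of $\mathbf W^j$ be spanned by the monomials $e_I$ with $|I|\leq a+j$. Place $\bar{\mathbf W}^j$ in filtration $n-j$. These are filtrations by subcomplexes, finite in each degree, and the map respects them.

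The graded pieces of $\mathbf W$ are homogeneous strands of the Koszul complex of the regular sequence $x_1^2,\dots,x_n^2$. On them our map is the augmentation to $\bar R$. So $\mathbf W\simeq\bar{\mathbf W}$.

Finally, $(\bar R,q)$ is the tensor product of $r$ copies of $(k[x,y]/(x^2,y^2),xy)$ and $n-2r$ copies of $(k[x]/(x^2),0)$. Its cohomology therefore has Poincar\'e series $(2z)^r(1+z)^{n-2r}$. We take the coefficient of $z^{\ell+2j}$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Outline}
The argument is divided as follows.
\begin{enumerate}
\item[(1)] Proposition \ref{prop:A} describes $\fA_\LL$.
\item[(2)] Proposition \ref{prop:B} proves Theorem \ref{theo:main} (i).
\item[(3)] Propositions \ref{prop:top} and \ref{prop:ind} prove Theorem \ref{theo:main} (ii) and the formulas for $\ind$.
\item[(4)] Theorem \ref{theo:structure} and Corollary \ref{cor:field} are proved in the last two subsections.
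\end{enumerate}
We work with an arbitrary additive invariant $\cF$. Its shifts are again additive, so we may assume $i=0$.

\subsection{Decomposing the derived category}
Let $\cA_k$ be the image of the fully faithful functor $G\mapsto G(k)$ on $\Perf(S)$. The functor $Rp_*$ preserves perfect complexes, so the inclusion of $\cA_k$ has a right adjoint. By duality it also has a left adjoint. Let $\cU_j$ be the image of $\Phi_j$.

The following result is known over many bases \cite{Swan,Kuz,ABB,Xie19}. We include a proof which works over any $S$.

\begin{proposition}\label{prop:sod}
The functors $\Phi_j$ are fully faithful. For $0\leq a\leq d$ we have
\[ \Perf(Q)=\langle\cA_{a-d+1},\dots,\cA_0,\cU_0,\cA_1,\dots,\cA_a\rangle. \]
Moreover, $D\cA_k=\cA_{\ell-k}$ and $D\cU_j=\cU_{\ell-j-1}$.
\end{proposition}
\begin{proof}
Extend $\Phi_0$ to all quasi-coherent complexes. Its right adjoint is $\bH(\UU_0,-)$, and Lemma \ref{lem:coh} (2) remains true by passing to colimits. By \eqref{eq:one}, the unit of the adjunction is an equivalence. Since $\Phi_jE=\Phi_0(C_j\otimes_{C_0}E)(j)$, every $\Phi_j$ is fully faithful.

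The categories $\cA_1,\dots,\cA_d$ are semi-orthogonal by Lemma \ref{lem:coh} (1). Let $Y$ be perfect and right orthogonal to them, and let $Z$ be the cofibre of the counit $\Phi_0\bH(\UU_0,Y)\to Y$. Then $\bH(-,Z)$ kills $\UU_0$ and $\OO(1),\dots,\OO(d)$.

By $\mathbf F_0$ it kills $\OO$. By \eqref{eq:mut} it kills $\UU_1$, and hence $\Phi_1(C_{-1})=\UU_0(1)$. By $\mathbf F_0(1)$ it then kills $\OO(d+1)$. Locally on $S$, any $n$ consecutive twists generate the derived category of $\mathbb{P}(P)$, so $Z=0$.

Thus $Y\simeq\Phi_0E$ for some $E$. Over an affine base $Y$ is compact, and $\Phi_0$ is fully faithful and preserves colimits. So $E$ is compact, hence perfect. After twisting, we obtain $\Perf(Q)=\langle\cU_j,\cA_{j+1},\dots,\cA_{j+d}\rangle$ for every $j$.

By \eqref{eq:mut} and Lemma \ref{lem:coh}, we have $\langle\cU_{j-1},\cA_j\rangle=\langle\cA_j,\cU_j\rangle$. Starting from $j=a-d$ and using this repeatedly gives the stated decomposition. Membership in $\cU_j$ is an orthogonality condition, so it is local on $S$, and the last assertion follows from \eqref{eq:DU}.
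\end{proof}

\begin{definition}
Put $\cI=\langle\cA_1,\dots,\cA_\mu\rangle$ and
\[ \fA_\LL=\begin{cases}\cU_0&\text{if }\ell=1,\\ \langle\cA_0,\cU_0\rangle=\langle\cU_{-1},\cA_0\rangle&\text{if }\ell=0,\end{cases}\qquad\cB=\langle D\cI,\fA_\LL,\cI\rangle. \]
Both $\fA_\LL$ and $\cB$ are stable under $D$. We give them the Poincar\'e structure restricted from $\Perf(Q)$.
\end{definition}

By Proposition \ref{prop:sod}, we have $\Perf(Q)=\cB$ if $\ell\not\equiv d$, and $\Perf(Q)=\langle\cB,\cA_{\mu+1}\rangle$ if $\ell\equiv d$.

\begin{proposition}\label{prop:A}
The pair $\fC_\LL=(\Perf(C_0),\Theta_\Cl)$ is a Poincar\'e category. The descriptions of $\fA_\LL$ in Theorem \ref{theo:main} (a) and (b) hold, as does the triangle in (b).
\end{proposition}
\begin{proof}
For $\ell=1$, the functor $\Phi_0$ is an equivalence $\fC_\LL\simeq\fA_\LL$. For $\ell=0$, apply Lemma \ref{lem:glue} to $\cA_0\subseteq\fA_\LL$ and $g=\Psi$. The quotient is $\fC_\LL^{[1]}$ by \eqref{eq:even}. The fibre sequence in that lemma is \eqref{eq:Psi}, so the classifying functor $\chi$ is the shift of $\res$. Its effect on bilinear parts is given by Proposition \ref{prop:even}.
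\end{proof}

For later use, note that when $\ell=0$ the pair $(E,V\to\res E)$ corresponds to the object $\Phi_{-1}E\times_{p^*E}p^*V$.

\begin{proposition}\label{prop:B}
There is a Poincar\'e functor $\rho\colon\cB\to\fA_\LL$ which is the identity on $\fA_\LL$ and kills $\cI$ and $D\cI$. It induces a split fibre sequence
\[ \cF(\Hyp\,\cI)\to\cF(\cB)\xrightarrow{\ \rho\ }\cF(\fA_\LL). \]
Moreover, $\cF(\Hyp\,\cI)\simeq\cF(\Hyp\,\Perf(S))^\mu$, and the map $\cF(\Hyp\,\cI)\to\cF(\Perf(Q))$ has a retraction.
\end{proposition}
\begin{proof}
Semi-orthogonality shows that $B$ vanishes on $\cI\times\cI$ and on $\fA_\LL\times\cI$. By Lemma \ref{lem:line} (2) and \eqref{eq:fibre}, $\Theta$ vanishes on $\cI$. Put $\cH=\langle D\cI,\cI\rangle$.

For $x\in\fA_\LL$, let $x\to x_\cI$ be the unit of the left adjoint to the inclusion of $\cI$, and let $gx$ be its fibre. Then $\hom(gx,\cH)=0$. Since $\hom(\cI,\fA_\LL)=0$, we also have
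\[ \hom(gx,gy)\simeq\hom(gx,y)\simeq\hom(x,y)\qquad(y\in\fA_\LL). \]
Hence $g$ is fully faithful and $\cB=\langle\cH,g\fA_\LL\rangle$. As $B(gx,x_\cI)=0$ and $\Theta(x_\cI)=0$, the sequence \eqref{eq:fibre} gives $\Theta(x)\simeq\Theta(gx)$.

By Lemma \ref{lem:glue}, the right adjoint $\rho$ of $g$ is a split projection onto $\fA_\LL$ with kernel $\cH$. The formulas above show that it is the identity on $\fA_\LL$. Now apply (A3) and (A4).

Finally, let $\mathrm{pr}\colon\Perf(Q)\to\cI$ be the projection for our semi-orthogonal decomposition. It is the identity on $\cI$ and kills $D\cI$. The associated Poincar\'e functor $X\mapsto(\mathrm{pr}X,\mathrm{pr}DX)$ to $\Hyp\,\cI$ is therefore a retraction.
\end{proof}

Since $\cB=\Perf(Q)$ when $\ell\not\equiv d$, this proves Theorem \ref{theo:main} (i).

\subsection{The case $\ell\equiv d$}
Here $d=2t+\ell$. Put $b=\mu+1=t+\ell$. We apply Lemma \ref{lem:glue} to $\cB\subseteq\Perf(Q)$ and $g(G)=G\otimes\Delta(b)$. By Lemma \ref{lem:line} (3), the quotient is
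\[ \cE=(\Perf(S),\Theta^m_{M\otimes\Delta^{-1}})^{[-d]}. \]
The projection to $\cE$ is the pushforward $Y\mapsto Rp_*Y(-b)\otimes\Delta^{-1}$, which we denote by $p_*$. Let $\chi\colon\cE\to\cB^{[1]}$ be the classifying functor, and define
\[ \ind=\rho\circ\chi\colon\cE\to\fA_\LL^{[1]}. \]

\begin{proposition}\label{prop:top}
There is a splitting $\cF(\Perf(Q))\simeq\cF(\Hyp\,\Perf(S))^\mu\oplus\overline\cF$ and a distinguished triangle
\[ \cF(\fA_\LL)\to\overline\cF\xrightarrow{\ p_*\ }\cF(\cE)\xrightarrow{\ \eta\circ\ind\ }\Sigma\cF(\fA_\LL). \]
\end{proposition}
\begin{proof}
Lemma \ref{lem:glue} gives a fibre sequence $\cF(\cB)\to\cF(\Perf(Q))\to\cF(\cE)$ with boundary map $\eta\circ\chi$. Divide its first two terms by the direct summand $\cF(\Hyp\,\cI)$, using Proposition \ref{prop:B}. The new boundary map is $\rho\circ\eta\circ\chi$, which equals $\eta\circ\ind$ by naturality of $\eta$.
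\end{proof}

\begin{proposition}\label{prop:ind}
For a suitable choice of the equivalence $Rp_*\OO(-d)\simeq\Delta[-d]$, the functor $\ind$ and its effect on bilinear parts are as stated in Theorem \ref{theo:main}.
\end{proposition}
\begin{proof}
\emph{The underlying functor.} Place the exact complex $\mathbf F_{b-1}(-t)$ in cohomological degrees $-d-1,\dots,0$. Its first term is $\OO(-t)$, its last term is $\Delta(b)$, and its term in degree $-t-1$ is $\Phi_{\ell-1}(C_t)$. Let $X$ be obtained by deleting the first and last terms. Exactness gives a fibre sequence
\[ \Delta(b)\to\OO(-t)[d]\to X. \]
All terms of $X$ lie in $\cB$, and $\OO(-t)\in\cA_{\ell-b}=D\cA_b$. After tensoring with $G$, this is therefore the sequence of Lemma \ref{lem:glue} (2). So $\chi(G)=X\otimes G$.

Let $Y\subseteq X$ be the subcomplex in degrees $\geq-t-1$. Then $X/Y\in D\cI$. Let $Z$ be the quotient of $Y$ by the terms $C^-_k(k-t)$ with $k>t$, which lie in $\cI$. Then
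\[ Z=\begin{cases}\Phi_0(C_t)[t+1]&\text{if }\ell=1,\\ \fib\big(\Phi_{-1}(C_t)\to p^*C_t^-\big)[t+1]=(C_t,C_t^+)[t+1]&\text{if }\ell=0.\end{cases} \]
The functor $\rho$ inverts both maps in $X\leftarrow Y\to Z$. Hence $\ind(G)=Z\otimes G$.

\emph{The form.} Let $G,G'$ be vector bundles over an affine open subset of $S$. The functor $\ind$ induces a map
\begin{equation}\label{eq:indB}
\hom(G\otimes G',M\otimes\Delta^{-1})[-d]\to\Sigma B(Z\otimes G,Z\otimes G').
\end{equation}
Strong gradedness gives $B_J(C_t\otimes G,C_t\otimes G')=\hom(C_d\otimes G\otimes G',M)$. By Propositions \ref{prop:odd} and \ref{prop:A}, the target of \eqref{eq:indB} is the shift by $-d$ of this group if $\ell=1$. If $\ell=0$, it is the shift by $-d$ of the fibre of the map from this group to $\hom(C_t^+\otimes C_t^+\otimes G\otimes G',M)$.

In both cases Remark \ref{rem:local} (1) applies. By naturality in $G$ and $G'$, the map \eqref{eq:indB} is given by a single homomorphism $\lambda\colon C_d\to\Delta$ over $S$. In other words, $\ind$ is the tensor product with the form $(x,y)\mapsto(c\mapsto\lambda(\sigma(x)cy))$ on $C_t$.

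We claim that $\lambda$ vanishes on $C_d^+$. If $\ell=0$, this follows from the description of the target, because $C_t^+C_t^+=C_d^+$.

Let $\ell=1$. Take a class in $\pi_{-d}$ of the source of \eqref{eq:indB}, and let $\psi$ be the pairing which $\chi$ assigns to it on $X$. We suppress $G$ and $G'$. Since $B$ vanishes on $\cI\times\cI$ and $\fA_\LL\times\cI$, we have $B(Z,Z)\simeq B(Y,Y)$. As $\rho$ is the identity on $\fA_\LL$, the restriction $\psi|_Y$ is the pullback of the pairing $\rho(\psi)$ on $Z$.

The differential of $\mathbf F_{t}(-t)$ defines a chain map $w\colon p^*C_t^+[t+1]\to Y$. If $t\geq1$, then $p^*C_t^+$ is the term of $X$ in degree $-t-2$, so the composite of $w$ with $Y\to X$ is null-homotopic. If $t=0$, this composite is, up to sign, the map $\OO[d]\to X$ above. Along it $\psi$ restricts to zero, because $\psi$ is by definition a boundary in the sequence \eqref{eq:fibre}.

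In either case $w^*(\psi|_Y)=0$. By Proposition \ref{prop:odd}, this says that $\lambda(\sigma(x)vy)=0$ for all $x,y\in C_t^+$. Since $p_*\OO(1)=P^*$, it follows that $\lambda$ kills $C_t^+PC_t^+=C_d^+$. This proves the claim.

Consequently $\lambda=u\int$ for a global function $u$ on $S$. A Poincar\'e functor preserves non-degenerate pairings, so $u$ is a unit. Rescaling the equivalence $Rp_*\OO(-d)\simeq\Delta[-d]$, we may assume $u=1$.
\end{proof}

This completes the proof of Theorem \ref{theo:main}.

\subsection{Proof of Theorem \ref{theo:structure}}
The bilinear part of $\Theta_\Cl$ is $B_J$, and its linear part is \eqref{eq:linCl}. Restriction along an exact functor and suspension preserve both symmetric and quadratic structures. This gives (1).

For (2), note that $b_q$ is alternating at a point of characteristic $2$. The hypothesis therefore means that its rank there is $2r$ with $r=\lfloor n/2\rfloor$. The interval $[r,n-r]$ then contains at most one integer of the form $\ell+2j$. If there is one, then
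\[ j=\lceil(r-\ell)/2\rceil=\lfloor(n+2-2\ell)/4\rfloor=s. \]
By Proposition \ref{prop:frob}, the cohomology of $\UU_0^\natural$ on every fibre over $\bar S$ is concentrated in degree $s$. Now apply Lemma \ref{lem:frob} and Remark \ref{rem:local} (2). Smooth quadrics satisfy the hypothesis: over an algebraically closed field, a radical of dimension at least $2$ contains a non-zero isotropic vector, and this is a singular point.

For (3), the same argument proves that the condition is sufficient. Suppose that it fails, and let $j_0<j_1$ be the least and greatest degrees in which $\UU_0^\natural$ has cohomology. Here $T_j=k$ for all $j$. The corner terms of the two spectral sequences in Lemma \ref{lem:frob} survive. So $\Lin^m(\UU_0)$ has non-zero homotopy in degree $m-j_1$, and the cofibre has non-zero homotopy in degree $m-1-j_0$. An $m'$-connective cover would require $m-1-j_0<m'\leq m-j_1$, which is impossible. \qed

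\subsection{Proof of Corollary \ref{cor:field}}
Trivialize $N$, $M$ and $\Delta$, and take $\ell\equiv d$. Then $\LL$ and $\omega$ agree modulo squares. By Lemma \ref{lem:int}, the map $a\mapsto\int(-\cdot a)$ is an isomorphism of bimodules $C_0\cong C_d^*$. It respects the involutions up to the sign $(-1)^{t+1}$, which is also the sign produced by a shift by $t+1$. So $E\mapsto C_t\otimes_{C_0}E[t+1]$ is an equivalence
\[ (\Perf(C_0),\sigma)^{[-d]}\simeq\fC_\LL^{[2-\ell]}. \]
Under this equivalence $\ind$, followed by the projection from $\fA_\LL^{[1]}$ if $\ell=0$, is extension of scalars. For $\ell=0$, the functor $\res$ becomes a shifted scalar multiple of the transfer along $\int$. Indeed, $C_t=x^tC_0$ for any anisotropic $x\in P$, and $\sigma(x^t)x^t=q(x)^t$.

(1) Recall that $W^i(k)=0$ unless $4\mid i$. Theorem \ref{theo:main} (ii) for $\cF=\mathrm L$ gives an exact sequence
\[ W^d(Q,\omega)\to W(k)\to W^{d+1}(\fA_\LL)\to W^{d+1}(Q,\omega)\to0. \]
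If $\ell=1$, then $W^{d+1}(\fA_\LL)=W(C_0,\sigma)$. If $\ell=0$, then $W^{d+1}(k)=0$, and Theorem \ref{theo:main} (b) identifies $W^{d+1}(\fA_\LL)$ with the kernel of $W(C_0,\sigma)\to W^n(k)$. In both cases $W^{d+1}(\fA_\LL)=W'(C_0,\sigma)$.

(2) The algebra $C_0$ is semisimple. So $\sigma$ is hyperbolic if and only if $\langle1\rangle=0$ in $W(C_0,\sigma)$, cf.\ \cite[Section 6]{KMRT}. By the above, this holds if and only if $\ind\langle1\rangle$ vanishes in $W^{d+1}(\fA_\LL)$.

If it vanishes, then $\ind\langle1\rangle$ is metabolic \cite[Section 2.3]{CDH1}. Tensoring over $k$ with a Lagrangian lifts $\ind$ to $\Met(\fA_\LL^{[1]})$, and so $\eta\circ\ind=0$ for all $i$. Conversely, suppose that the triangle splits for $i=d$. Then $\langle1\rangle\in\GW_0(k)$ lies in the image of $p_*$. The same is then true in $W(k)$, and $\ind\langle1\rangle$ vanishes by (1).

(3) We may take $q=\sum x_i^2$. Then $C_0$ is $M_\nu(\mathbb D)$ if $4\nmid n$, and $M_\nu(\mathbb D)\times M_\nu(\mathbb D)$ if $4\mid n$, where $\mathbb D$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$. By \cite{ABS}, we have $\nu=2^{\kappa(n)}$ with $\kappa(n)$ as stated.

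The trace form of $\sigma$ is positive definite, so $\sigma$ is conjugate transposition on each factor. Signatures thus identify $W(C_0,\sigma)$ with $\Z$ or $\Z^2$, and $\langle1\rangle$ with $\nu$ or $(\nu,\nu)$.

If $4\mid n$, the central element $e_1\cdots e_n$ acts by $1$ on one factor and by $-1$ on the other. The transfer along $\int$ is then a non-zero multiple of $(a,a')\mapsto a-a'$, and $W'(C_0,\sigma)$ is the diagonal. In every case, (1) gives $W^{d+1}(Q,\omega)\cong\Z/\nu$. \qed

\appendix

\section{Gluing Poincar\'e structures}

The metabolic sequence is the universal split Poincar\'e-Verdier sequence \cite[Section 1]{CDH2}. We recall the proof, because we use the explicit form of the classifying functor.

\begin{lemma}\label{lem:glue}
Let $(\cD,\Theta)$ be a Poincar\'e category, and let $\cC$ be a full stable subcategory with $D\cC=\cC$. Let $g\colon\cE\to\cD$ be a fully faithful exact functor such that $\cD=\langle\cC,g\cE\rangle$.
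\begin{enumerate}
\item[(1)] The pair $(\cE,\Theta g)$ is a Poincar\'e category, and the right adjoint $f$ of $g$ is a split projection with kernel $\cC$.
\item[(2)] There is a unique functorial fibre sequence $gx\to g'x\to\chi x$ with $g'x\in Dg\cE$ and $\chi x\in\cC$. The boundary map of
\[ \Theta(\chi x)\to\Theta(g'x)\to\Theta(gx) \]
makes $\chi$ a Poincar\'e functor $\cE\to\cC^{[1]}$.
\item[(3)] The category $\cD$ is the pullback of $\Met(\cC^{[1]})\to\cC^{[1]}$ along $\chi$, with $(x,w\to\chi x)$ corresponding to $g'x\times_{\chi x}w$. Hence every additive invariant $\cF$ gives a distinguished triangle
\[ \cF(\cC)\to\cF(\cD)\to\cF(\cE)\xrightarrow{\ \eta\circ\chi\ }\Sigma\cF(\cC). \]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The functor $f$ identifies $\cE$ with $\cD/\cC$. So $D$ descends to the anti-equivalence $D_\cE=fDg$, and $B(gx,gy)=\hom(x,D_\cE y)$. Thus $\Theta g$ is Poincar\'e. The counit gives a map $\Theta(y)\to\Theta(gfy)$. Its cofibre lies in $\cC=D\cC$, so $f$ preserves the duality.

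(2) Applying $D$ to the given decomposition yields $\cD=\langle Dg\cE,\cC\rangle$. This gives the first fibre sequence, and shows that $g'$ is right adjoint to $f$. Since $B(g\cE,\cC)=0$, the second fibre sequence is \eqref{eq:fibre}.

For the same reason, a pairing in $B(gx,gy)$ extends uniquely to $B(gx,g'y)$ and to $B(g'x,gy)$. It therefore defines a map of arrows
\[ (gx\to g'x)\longrightarrow(Dg'y\to Dgy). \]
Its image under the boundary map is, up to sign, the induced map of cofibres $\chi x\to\Sigma D\chi y$. If the pairing is non-degenerate, then $gx\to Dg'y$ and $g'x\to Dgy$ are equivalences. Indeed, $f$ inverts them and is fully faithful on both $g\cE$ and $Dg\cE$. So the map of cofibres is an equivalence, and $\chi$ preserves the duality.

(3) For $y\in\cD$, put $x=fy$, and let $w\in\cC$ be the cofibre of $gx\to y$. The unit $y\to g'x$ gives a map of fibre sequences
\[ (gx\to y\to w)\longrightarrow(gx\to g'x\to\chi x). \]
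So $y\simeq g'x\times_{\chi x}w$, and $y\mapsto(x,w\to\chi x)$ is the usual equivalence attached to a recollement. Applying \eqref{eq:fibre} to both sequences gives
\[ \Theta(y)\simeq\fib\big(\Theta(gx)\to\Sigma\Theta(\chi x)\to\Sigma\Theta(w)\big), \]
where the fibre is that of the composite. This is the Poincar\'e structure of the pullback. The triangle follows from additivity and (A2).
\end{proof}

\end{document}
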